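# A short proof of cone invariance for jump-diffusions in Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tappe proved that a closed convex cone which is approximately generated by an unconditional Schauder basis is invariant for a semilinear jump-diffusion SPDE if the jumps preserve the cone, the compensated drift points inward, and the volatility is parallel to the boundary. His proof passes through a long chain of approximating equations and ends in a stochastic viability theorem. We give a direct proof, by a Gronwall estimate for the squared distance from the given solution to the cone. It uses no auxiliary equation, needs slightly fewer hypotheses, and gives a quantitative bound. We also give a short proof of the companion necessity theorem.

## 1. Introduction

### 1.1 Setting

Let $H$ be a separable real Hilbert space, and let $A$ generate a $C_0$-semigroup $(S_t)$ on $H$. On a filtered probability space satisfying the usual conditions, let $W^1,W^2,\dots$ be independent Brownian motions. Let $N$ be a Poisson random measure with compensator $dt\,F(dx)$, where $F$ is a $\sigma$-finite measure on a Blackwell space $E$. With $\tilde N=N-dt\,F(dx)$, consider

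$$
dr_t=(Ar_t+\alpha(r_t))\,dt+\sum_j\sigma^j(r_t)\,dW^j_t+\int_E\gamma(r_{t-},x)\,\tilde N(dt,dx),\qquad r_0=h_0. \tag{1}
$$

Here $\alpha:H\to H$, $\sigma=(\sigma^j):H\to\ell^2(H)$ and $\gamma:H\to L^2(F;H)$, with $\gamma(h,x)$ jointly measurable. The sum is the coordinate form of an integral against a trace class Wiener process. All three norms are written $\|\cdot\|$.

For $G\subset H$ put $G^*=\{h:\langle g,h\rangle\ge0\text{ for all }g\in G\}$. Fix a closed convex cone $K=G^*$. We assume throughout:

- **(A1)** $\alpha,\sigma,\gamma$ have linear growth and are locally Lipschitz, that is, Lipschitz on each ball.
- **(A2)** For some $\beta\ge0$ and all $t\ge0$, we have $\|S_t\|\le e^{\beta t}$ and $S_tK\subset K$.

Then (1) has a unique càdlàg mild solution [T12]. The cone is *invariant* if, for every $h_0\in K$, almost surely $r_t\in K$ for all $t\ge0$.

The invariance conditions are the following, for all $h\in K$ and $g\in G\cap h^\perp$:

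- **(C1)** $h+\gamma(h,x)\in K$ for $F$-almost all $x$.
- **(C2)** $\int_E\langle g,\gamma(h,x)\rangle\,F(dx)\le\langle g,\alpha(h)\rangle$.
- **(C3)** $\langle g,\sigma^j(h)\rangle=0$ for all $j$.

Condition (C1) is required at every $h\in K$. It makes the integrand in (C2) nonnegative.

The structural hypothesis on the cone is that there are cones $K_n=G_n^*$ and maps $\pi_n:K_n\to K$ with these properties:

- **(K1)** For each $n$ there is a Schauder basis $(e_k)$ of $H$, with coordinate functionals $e_k^*\in H$, such that each element of $G_n$ is a multiple of some $e_k^*$.
- **(K2)** $K_1\supset K_2\supset\cdots$ and $\bigcap_nK_n=K$.
- **(K3)** The $\pi_n$ have a common Lipschitz constant, and $\pi_nh\to h$ for $h\in K$.
- **(K4)** For $p\in K_n$, the set $G_n\cap p^\perp$ lies in the closure of $G\cap(\pi_np)^\perp$.

These hold whenever $(K,G)$ is *approximately generated by an unconditional Schauder basis* in the sense of [T24, Definition 2.10]. Items (1), (2) and (4) of that definition give (K1)–(K3), and item (5) followed by item (3) gives (K4).

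A model example is $K=G=L^2_+(0,1)$. There $G_n$ consists of the indicators of the dyadic intervals of length $2^{-n}$, and $\pi_n$ averages over these intervals.

### 1.2 Results

**Theorem 1.** *Assume (K1)–(K4) and (C1)–(C3). Then $K$ is invariant. If moreover $\alpha,\sigma,\gamma$ are globally $L$-Lipschitz, then for every $h_0\in H$,*

$$
\mathbb E\,\operatorname{dist}(r_t,K)^2\le e^{2(\beta+L+L^2)t}\operatorname{dist}(h_0,K)^2 .
$$

**Theorem 2.** *Suppose that $K$ is invariant; (K1)–(K4) are not assumed. Then (C1) holds. If $h\in K$, $g\in G\cap h^\perp$ and $\ell:=\liminf_{t\downarrow0}\langle g,S_th\rangle/t$ is finite, then*

$$
\int_E\langle g,\gamma(h,x)\rangle\,F(dx)\le\ell+\langle g,\alpha(h)\rangle,\qquad \langle g,\sigma^j(h)\rangle=0\ \text{ for all }j.
$$

*In particular, (C1)–(C3) hold if the semigroup is local, meaning that $\ell=0$ for all such pairs.*

Theorem 1 contains the main theorem of Tappe [T24, Theorem 5.1]. Theorem 2 is [T17, Theorem 3.1], and contains the converse [T24, Theorem 5.2].

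### 1.3 Previous work

The only earlier proof of the invariance theorem that I know is the one in [T24]. It cuts off the coefficients, reduces to finitely many jumps and then to none, replaces $A$ by its Yosida approximation, and composes the coefficients with $\pi_n$, following an idea of Milian [Mi02]. It then applies the main theorem of the 46-page paper [T17] to $K_n$.

That theorem in turn is proved by approximating the volatility several times. The approximants are bounded maps with finite-dimensional range, "locally parallel" maps, $C^{1,1}$ maps obtained by Lasry–Lions regularisation, and $C^2$ maps obtained by Moulis' method. These steps must preserve the boundary conditions and a common Lipschitz bound, so that a stability theorem for SPDEs applies. The smooth case is then settled by the stochastic semigroup Nagumo criterion; see [N04].

Other approaches cover different situations. Marinelli [Ma19] and Marinelli and Scarpa [MS19] treat the positive cone of $L^2$, without jumps, by applying Itô's formula to the squared norm of the negative part. Abi Jaber and Tappe [AT26] treat closed sets with the Heine–Borel property. Their equations have no jumps and no unbounded operator, and they assume smoothness of the dispersion operator or of $\sigma$. Distance estimates for Wiener-driven SPDEs appear in [NT22].

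### 1.4 What is new

The contribution is the proof. It works with the original solution and the original coefficients throughout. It uses no viability theorem, no stability theorem, no interlacing of jumps, and no result from [T17] or [T24].

The main point is to use the cones $K_n$ to approximate the *test function* $\operatorname{dist}(\cdot,K)^2$ instead of the equation. One elementary inequality, (3) below, then handles both the Wiener and the Poisson noise, and no basis constant enters. As by-products we get the quantitative bound in Theorem 1, and we drop two assumptions of [T24]: unconditionality of the bases and the nesting $G_n\subset G_{n+1}$.

Several ingredients are known. The squared distance is a standard tool in stochastic viability [BPQR98, DF01]. The scheme "apply the resolvent, smooth the test function, use Itô's formula" is that of [MS19] for $L^2_+$. The approximation by feasible directions in Step 2 is a form of the polyhedricity of Mignot and Haraux [Mg76, H77]. The second weight in Section 3 is an unnormalised Girsanov density, a familiar device for necessity; compare [FTT10].

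### 1.5 Standard facts

Besides the finite-dimensional Itô formula, the Itô isometry and the compensation formula [JS03], we use two textbook facts.

**Projections** [BC11]. Let $C\subset H$ be nonempty, closed and convex. The nearest-point projection $P_C$ is $1$-Lipschitz, and $p=P_Cy$ satisfies

$$
\langle y-p,u\rangle\le0\qquad\text{whenever }p+u\in C. \tag{2}
$$

The function $\phi_C=\operatorname{dist}(\cdot,C)^2$ is convex and $C^1$, with $\nabla\phi_C(y)=2(y-p)$.

**Mild solutions are weak solutions** [PZ07, Chapter 9]. For $\zeta\in D(A^*)$, the integrated form of (1) holds after pairing with $\zeta$, with $\langle\zeta,Ar_t\rangle$ read as $\langle A^*\zeta,r_t\rangle$. This follows from the stochastic Fubini theorem.

## 2. Proof of Theorem 1

For a differentiable function $f$, write

$$
R_f(y,w)=f(y+w)-f(y)-\langle\nabla f(y),w\rangle .
$$

Let $C$ be closed and convex, and let $p=P_Cy$. If $p+u\in C$, then $\phi_C(y+w)\le\|(y-p)+(w-u)\|^2$. Expanding the square, and using convexity for the lower bound, we get

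$$
0\le R_{\phi_C}(y,w)\le\|w-u\|^2-2\langle y-p,u\rangle\qquad\text{whenever }p+u\in C. \tag{3}
$$

The choice $u=0$ gives $R_{\phi_C}(y,w)\le\|w\|^2$.

Let $P,\phi$ be the projection and squared distance for $K$, and let $P_n,\phi_n$ be those for $K_n$. Put $Q_n=\pi_n\circ P_n:H\to K$. For $F(B)<\infty$ put $\gamma_B(h)=\int_B\gamma(h,x)\,F(dx)$, which is continuous in $h$.

### Step 1. The projections converge

*If $y_n\to y$, then $P_ny_n\to Py$ and $Q_ny_n\to Py$.*

For $m\ge n$ we have $P_my\in K_n$, so (2) gives

$$
\|P_my-P_ny\|^2\le\phi_m(y)-\phi_n(y).
$$

The sequence $\phi_n(y)$ is increasing and bounded by $\phi(y)$, so $(P_ny)$ is Cauchy. Its limit lies in $\bigcap_nK_n=K$, at distance at most $\operatorname{dist}(y,K)$ from $y$. Hence the limit is $Py$. The claim now follows from the $1$-Lipschitz property of $P_n$ and from (K3).

### Step 2. The boundary conditions

*For all $y,w\in H$, all $n,j$, and all $B$ with $F(B)<\infty$,*

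$$
\langle y-P_ny,\ \alpha(Q_ny)-\gamma_B(Q_ny)\rangle\le0, \tag{4}
$$

$$
\limsup_{\varepsilon\downarrow0}\ \varepsilon^{-2}R_{\phi_n}(y,\varepsilon w)\le\|w-\sigma^j(Q_ny)\|^2. \tag{5}
$$

Put $p=P_ny$ and $q=\pi_np\in K$. Let $v$ be one of the three vectors $\alpha(q)-\gamma_B(q)$, $\sigma^j(q)$, $-\sigma^j(q)$. By (C2), (C3) and the nonnegativity of the integrand in (C2), we have $\langle g,v\rangle\ge0$ for $g\in G\cap q^\perp$. By (K4), the same holds for $g\in G_n\cap p^\perp$.

Write $h_k=\langle e_k^*,h\rangle$ for coordinates in the basis from (K1). Then

$$
K_n=\{h:h_k\in I_k\text{ for all }k\},
$$

where $I_k$ is the set cut out by the multiples of $e_k^*$ in $G_n$. It is one of $\mathbb R$, $[0,\infty)$, $(-\infty,0]$, $\{0\}$.

If $p_k\ne0$, then $p_k$ is interior to $I_k$. If $p_k=0$, then all these multiples lie in $G_n\cap p^\perp$, so $v_k\in I_k$. In both cases $p_k+\varepsilon v_k\in I_k$ for small $\varepsilon>0$. Therefore each partial sum $u_m=\sum_{k\le m}v_ke_k$ satisfies

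$$
p+\varepsilon u_m\in K_n\quad\text{for all sufficiently small }\varepsilon>0 .
$$

By (2), $\langle y-p,u_m\rangle\le0$. Letting $m\to\infty$ with $v=\alpha(q)-\gamma_B(q)$ proves (4).

For $v=\sigma^j(q)$ both signs are available, so $\langle y-p,u_m\rangle=0$. Then (3) gives $R_{\phi_n}(y,\varepsilon w)\le\varepsilon^2\|w-u_m\|^2$ for small $\varepsilon$. Letting first $\varepsilon\downarrow0$ and then $m\to\infty$ proves (5).

### Step 3. The generator, the drift and the jumps

*With $p=Py$, we have*

$$
\langle y-p,Ay\rangle\le\beta\,\phi(y)\qquad\text{for }y\in D(A), \tag{6}
$$

*and, for $y\in H$ and $c\in L^2(F;H)$,*

$$
\int_ER_\phi(y,c(x))\,F(dx)\le\|c-\gamma(p)\|^2-2\langle y-p,\alpha(p)\rangle. \tag{7}
$$

Since $S_tp\in K$, we have $\phi(S_ty)\le\|S_t(y-p)\|^2\le e^{2\beta t}\phi(y)$. Differentiating at $t=0$ gives (6).

By Step 1, letting $n\to\infty$ in (4) gives $\langle y-p,\alpha(p)\rangle\le\langle y-p,\gamma_B(p)\rangle$. By (C1) we may take $u=\gamma(p,x)$ in (3), for almost every $x$. Hence

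$$
\begin{aligned}
\int_BR_\phi(y,c(x))\,F(dx)&\le\|c-\gamma(p)\|^2-2\langle y-p,\gamma_B(p)\rangle\\
&\le\|c-\gamma(p)\|^2-2\langle y-p,\alpha(p)\rangle .
\end{aligned}
$$

Monotone convergence as $B\uparrow E$ gives (7).

### Step 4. Smoothing

*There are smooth functions $f_n\ge0$ on $H$, each depending on finitely many orthonormal coordinates, such that $f_n\to\phi$ and $\nabla f_n\to\nabla\phi$ pointwise, and for all $y,w,j$,*

$$
\|\nabla f_n(y)\|\le2(\|y\|+1),\qquad 0\le R_{f_n}(y,w)\le\|w\|^2,\qquad 0\le\tfrac12D^2f_n(y)[w,w]\le\|w\|^2, \tag{8}
$$

$$
\limsup_{n\to\infty}\ \tfrac12D^2f_n(y)[w,w]\le\|w-\sigma^j(Py)\|^2. \tag{9}
$$

Take finite-rank orthogonal projections $\Pi_n$ converging strongly to the identity. Let $\mu_n$ be a probability measure on $\Pi_nH$ with a smooth density supported in $\{\|z\|\le1/n\}$. Set

$$
f_n(y)=\int\phi_n(\Pi_ny+z)\,\mu_n(dz).
$$

This is an ordinary finite-dimensional mollification, so $f_n$ is smooth, and

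$$
\nabla f_n(y)=2\Pi_n\int(I-P_n)(\Pi_ny+z)\,\mu_n(dz),
$$

$$
R_{f_n}(y,w)=\int R_{\phi_n}(\Pi_ny+z,\Pi_nw)\,\mu_n(dz).
$$

The bounds (8) follow from $0\in K_n$, from (3), and from the identity

$$
\tfrac12D^2f_n(y)[w,w]=\lim_{\varepsilon\downarrow0}\varepsilon^{-2}R_{f_n}(y,\varepsilon w).
$$

Step 1 applies to $y_n=\Pi_ny+z_n$ for every choice of $\|z_n\|\le1/n$. So $P_n(\Pi_ny+z)$ and $Q_n(\Pi_ny+z)$ tend to $Py$, uniformly in $\|z\|\le1/n$. This gives $f_n(y)\to\phi(y)$ and $\nabla f_n(y)\to\nabla\phi(y)$.

Finally, (5) and the reverse Fatou lemma, with majorant $\|w\|^2$, give

$$
\tfrac12D^2f_n(y)[w,w]\le\int\big\|\Pi_nw-\sigma^j\big(Q_n(\Pi_ny+z)\big)\big\|^2\mu_n(dz).
$$

By the same uniform convergence, the right side tends to $\|w-\sigma^j(Py)\|^2$. This proves (9).

### Step 5. Itô's formula and Gronwall's lemma

Fix $h_0\in H$ and $\rho>\|h_0\|$, and let $\tau=\inf\{s:\|r_s\|>\rho\}$. For $\lambda>2\beta$ put $J=\lambda(\lambda-A)^{-1}$. Then $\|J\|\le2$, the operator $AJ$ is bounded, and $J\to I$ strongly as $\lambda\to\infty$. Set

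$$
Y_s=Jr_s\in D(A),\qquad a_s=J\alpha(r_s),\qquad b^j_s=J\sigma^j(r_s),\qquad c_s(x)=J\gamma(r_s,x).
$$

Testing (1) against the vectors $J^*e\in D(A^*)$, $e\in H$, shows that

$$
dY_s=(AY_s+a_s)\,ds+\sum_jb_s^j\,dW^j_s+\int_EJ\gamma(r_{s-},x)\,\tilde N(ds,dx).
$$

Apply the finite-dimensional Itô formula to $f_n(Y)$. Since $\|r_{s-}\|\le\rho$ for $s\le\tau$, the stopped stochastic integrals of $\nabla f_n(Y_{s-})$ against the noise are square-integrable martingales. Taking expectations, and compensating the nonnegative jump sum $\sum_sR_{f_n}(Y_{s-},\Delta Y_s)$, we get

$$
\begin{aligned}
\mathbb Ef_n(Y_{t\wedge\tau})=f_n(Y_0)+\mathbb E\int_0^{t\wedge\tau}\Big(&\langle\nabla f_n(Y_s),AY_s+a_s\rangle+\tfrac12\sum_jD^2f_n(Y_s)[b^j_s,b^j_s]\\
&+\int_ER_{f_n}(Y_s,c_s(x))\,F(dx)\Big)\,ds .
\end{aligned}
$$

Let $n\to\infty$ with $\lambda$ fixed. By (8), the $j$-th second-order term is at most $\|b^j_s\|^2$, the $F$-integrand is at most $\|c_s(x)\|^2$, and the whole bracket is bounded on $\{s<\tau\}$ uniformly in $n$. So Fatou's lemma applies on the left and the reverse Fatou lemma on the right. Using $\nabla f_n\to\nabla\phi$, $R_{f_n}\to R_\phi$ and (9), and then (6) and (7), we obtain

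$$
\mathbb E\,\phi(Y_{t\wedge\tau})\le\phi(Y_0)+\mathbb E\int_0^{t\wedge\tau}\Gamma(Y_s,a_s,b_s,c_s)\,ds, \tag{10}
$$

where

$$
\Gamma(y,a,b,c)=2\beta\phi(y)+2\langle y-Py,\,a-\alpha(Py)\rangle+\|b-\sigma(Py)\|^2+\|c-\gamma(Py)\|^2 .
$$

The function $\Gamma$ is continuous, and bounded on bounded sets. Let $L$ be a Lipschitz constant of $\alpha,\sigma,\gamma$ on the ball of radius $\rho$. Since $\|Py\|\le\|y\|$ and $\|y-Py\|^2=\phi(y)$,

$$
\Gamma\big(y,\alpha(y),\sigma(y),\gamma(y)\big)\le\kappa\,\phi(y)\quad\text{for }\|y\|\le\rho,\qquad\kappa:=2(\beta+L+L^2). \tag{11}
$$

Now let $\lambda\to\infty$ in (10). On $\{s<\tau\}$, the quadruple $(Y_s,a_s,b_s,c_s)$ stays uniformly bounded and converges in norm to $(r_s,\alpha(r_s),\sigma(r_s),\gamma(r_s))$. Fatou's lemma, bounded convergence and (11) give

$$
m(t):=\mathbb E\,\phi(r_{t\wedge\tau})\le\phi(h_0)+\kappa\,\mathbb E\int_0^{t\wedge\tau}\phi(r_s)\,ds .
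$$

The last expectation is at most $\rho^2t$, so $m$ is locally bounded. It is also at most $\int_0^tm(s)\,ds$. By Gronwall's lemma,

$$
\mathbb E\,\phi(r_{t\wedge\tau})\le e^{\kappa t}\phi(h_0). \tag{12}
$$

Càdlàg paths are locally bounded, so $\tau\to\infty$ as $\rho\to\infty$. If $h_0\in K$, then (12) shows that almost surely $r_t\in K$ for all rational $t$. Since $r$ is right-continuous and $K$ is closed, this holds for all $t$.

If the coefficients are globally $L$-Lipschitz, then $\kappa$ does not depend on $\rho$, and Fatou's lemma in (12) gives the stated bound. ∎

## 3. Proof of Theorem 2

We average $r_t$ against nonnegative weights and let $t\downarrow0$.

Fix $h\in K$, an index $j$, and a set $B$ with $F(B)<\infty$. Put $\nu_t=N((0,t]\times B)$. Write the solution starting at $h$ as

$$
r_t=S_th+V_t+M_t,
$$

where $V_t=\int_0^tS_{t-s}\alpha(r_s)\,ds$ and $M_t$ is the sum of the stochastic convolutions.

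Linear growth gives the usual bound $\sup_{t\le1}\mathbb E\|r_t\|^2<\infty$, by stopping, the Itô isometry and Gronwall's lemma. Hence $\mathbb EM_t=0$, and in $L^2(\Omega)$ we have $M_t=O(\sqrt t)$ and $r_t\to h$. By continuity and linear growth, $\alpha(r_t),\sigma(r_t),\gamma(r_t)$ converge in $L^2(\Omega)$ to their values at $h$. Thus $V_t=t\alpha(h)+o(t)$ in $L^2(\Omega)$. The polarised Itô isometry gives

$$
\mathbb E[W^j_tM_t]=\int_0^tS_{t-s}\,\mathbb E\,\sigma^j(r_s)\,ds=t\sigma^j(h)+o(t),
$$

$$
\mathbb E[\nu_tM_t]=\int_0^tS_{t-s}\,\mathbb E\,\gamma_B(r_s)\,ds=t\gamma_B(h)+o(t).
$$

Let $Z_t\ge0$ be random variables with $Z_t=z+\theta W^j_t+\eta\nu_t+o(\sqrt t)$ in $L^2(\Omega)$, for real constants $z,\theta,\eta$. Since $r_t\in K$, the preceding expansions give

$$
K\ni\frac{\mathbb E[Z_tr_t]}t=\frac{\mathbb EZ_t}t\,S_th+z\,\alpha(h)+\theta\,\sigma^j(h)+\eta\,\gamma_B(h)+o(1). \tag{13}
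$$

**First weight.** Take $Z_t=\nu_t$. Letting $t\downarrow0$ in (13) gives

$$
\int_B(h+\gamma(h,x))\,F(dx)\in K.
$$

Since $B$ is arbitrary and $F$ is $\sigma$-finite, each $g\in G$ satisfies $\langle g,h+\gamma(h,x)\rangle\ge0$ for almost all $x$. Applying this to a countable dense subset of $G$ proves (C1).

**Second weight.** Take $Z_t=e^{\theta W^j_t}\mathbf 1_{\{\nu_t=0\}}$ with $\theta\in\mathbb R$. Then

$$
Z_t-(1+\theta W^j_t-\nu_t)=\big(e^{\theta W^j_t}-1-\theta W^j_t\big)\mathbf 1_{\{\nu_t=0\}}-\theta W^j_t\mathbf 1_{\{\nu_t\ge1\}}+(\nu_t-1)^+ .
$$

The three terms on the right have $L^2$-norms $O(t)$, $O(t^{3/4})$ (by Hölder's inequality) and $O(t)$. So (13) holds with $z=1$ and $\eta=-1$, and $\mathbb EZ_t\to1$.

Let $g$ and $\ell$ be as in the theorem. Pair (13) with $g$, and let $t\downarrow0$ along a sequence realising $\ell$. This gives

$$
\ell+\langle g,\alpha(h)-\gamma_B(h)\rangle+\theta\,\langle g,\sigma^j(h)\rangle\ge0 .
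$$

Since $\theta$ is arbitrary, $\langle g,\sigma^j(h)\rangle=0$. By (C1), $\langle g,\gamma(h,x)\rangle\ge0$ almost everywhere, so monotone convergence as $B\uparrow E$ gives the remaining inequality. ∎

## 4. Remarks

**Weaker regularity.** In Section 2, the Lipschitz property of the coefficients is needed only for (11). So if the coefficients are continuous, bounded on bounded sets, and satisfy (11) on each ball with some constant $\kappa$, then under (A2), (K1)–(K4) and (C1)–(C3) every càdlàg mild solution starting in $K$ stays in $K$. Uniqueness is not used.

**Some hypothesis on the cone is necessary.** Let $K=G=\{(y,z)\in\mathbb R^2\times\mathbb R:|y|\le z\}$. Let $A,\alpha,\gamma$ vanish, and take the single volatility $\sigma^1(y,z)=(-y_2,y_1,0)$. Then (C1)–(C3) hold. But $|y_t|^2=e^t|y_0|^2$ while $z_t$ is constant, so $K$ is not invariant. Inequality (5) is where the structural hypothesis rules out this effect of curvature.

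**Scope.** For cones generated exactly by an unconditional basis, [T17] proves sufficiency of the weaker conditions appearing in Theorem 2. That statement is not part of the theorems of [T24], and it is not reproved here.

## References

- [AT26] E. Abi Jaber and S. Tappe, *Stochastic invariance in infinite dimension beyond Lipschitz coefficients*, arXiv:2602.18902.
- [BC11] H. H. Bauschke and P. L. Combettes, *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*, Springer, 2011.
- [BPQR98] R. Buckdahn, S. Peng, M. Quincampoix and C. Rainer, *Existence of stochastic control under state constraints*, C. R. Acad. Sci. Paris Sér. I 327 (1998), 17–22.
- [DF01] G. Da Prato and H. Frankowska, *Stochastic viability for compact sets in terms of the distance function*, Dynam. Systems Appl. 10 (2001), 177–184.
- [FTT10] D. Filipović, S. Tappe and J. Teichmann, *Term structure models driven by Wiener processes and Poisson measures: existence and positivity*, SIAM J. Financial Math. 1 (2010), 523–554.
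- [H77] A. Haraux, *How to differentiate the projection on a convex set in Hilbert space. Some applications to variational inequalities*, J. Math. Soc. Japan 29 (1977), 615–631.
- [JS03] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
- [Ma19] C. Marinelli, *Positivity of mild solution to stochastic evolution equations with an application to forward rates*, arXiv:1912.12472.
- [MS19] C. Marinelli and L. Scarpa, *On the positivity of local mild solutions to stochastic evolution equations*, arXiv:1912.13259.
- [Mg76] F. Mignot, *Contrôle dans les inéquations variationnelles elliptiques*, J. Funct. Anal. 22 (1976), 130–185.
- [Mi02] A. Milian, *Comparison theorems for stochastic evolution equations*, Stoch. Stoch. Rep. 72 (2002), 79–108.
- [N04] T. Nakayama, *Viability theorem for SPDE's including HJM framework*, J. Math. Sci. Univ. Tokyo 11 (2004), 313–324.
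- [NT22] T. Nakayama and S. Tappe, *Distance between closed sets and the solutions to stochastic partial differential equations*, arXiv:2205.00279.
- [PZ07] S. Peszat and J. Zabczyk, *Stochastic Partial Differential Equations with Lévy Noise*, Cambridge University Press, 2007.
- [T12] S. Tappe, *Some refinements of existence results for SPDEs driven by Wiener processes and Poisson random measures*, Int. J. Stoch. Anal. (2012); arXiv:1907.02362.
- [T17] S. Tappe, *Invariance of closed convex cones for stochastic partial differential equations*, J. Math. Anal. Appl. 451 (2017), 1077–1122; arXiv:1906.10352.
- [T24] S. Tappe, *Invariant cones for jump-diffusions in infinite dimensions*, Nonlinear Differential Equations Appl. 31 (2024), article 107; arXiv:2206.13913. Numbering refers to the version dated 22 November 2023.
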